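# The eight separable Lorentz spaces: a short proof of the isomorphic classification of $L_{p,q}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Huang–Sukochev classification of the spaces $L_{p,q}(\Omega)$, for $1<p<\infty$, $1\le q<\infty$, $p\ne q$, and of the embeddings between them. It includes a proof of the Kuryakov–Sadovskaya–Sukochev theorem, on which the original argument rests. It also sharpens the classification: there are exactly eight separable infinite-dimensional isomorphism types.

## 1. Introduction

Throughout, $1<p<\infty$, $1\le q<\infty$, $p\neq q$, and scalars are real. Measure spaces are $\sigma$-finite and separable (separability is tacitly used in [HS] too). We may therefore take $\Omega$ to be the disjoint union of an interval $(0,\alpha)$, $0\le\alpha\le\infty$, and at most countably many atoms, of masses $w=(w_n)$.

Write $\ell(w)$ for the $L_{p,q}$-space over the atoms. Unit masses give $\ell_{p,q}$ and $\ell_{p,q}^n$. Let $U$ be the space $\ell(w)$ with infinitely many atoms of mass $1/n$ for every $n$, and put
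$$L=L_{p,q}(0,1),\qquad Z=\Big(\bigoplus_{n\ge1}\ell^n_{p,q}\Big)_{\ell_q}.$$
Set
$$W(t)=\sum_{w_n\le t}w_n\quad(t>0),\qquad N(w)=\sup_{j\in\mathbb Z}\#\{n:2^j<w_n\le 2^{j+1}\}.$$
Call $w$ *thin* if $W$ is everywhere finite, *thick* if $W$ is everywhere infinite, and *intermediate* otherwise. The symbols $\approx$, $\hookrightarrow$ and $\hookrightarrow_c$ denote isomorphism, isomorphic embedding and complemented embedding.

**Theorem.**

**(a)** *Suppose there are infinitely many atoms. Then $\ell(w)\approx U$ if $w$ is thick, and $\ell(w)\approx\ell_{p,q}$ if $w$ is intermediate. If $w$ is thin, then $\ell(w)\approx\ell_q$ when $N(w)<\infty$, and $\ell(w)\approx Z$ when $N(w)=\infty$.*

**(b)** *If $0<\alpha<\infty$, then $L_{p,q}(\Omega)$ is isomorphic to $L$, $L\oplus\ell_{p,q}$ or $L\oplus U$, according as $w$ is thin, intermediate or thick. If $\alpha=\infty$, it is isomorphic to $L_{p,q}(0,\infty)$.*

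**(c)** *For distinct entries $X,Y$ of the diagram*
$$
\begin{array}{ccccccccc}
\ell_q&\to&Z&\to&\ell_{p,q}&\to&U\\
&&\downarrow&&\downarrow&&\downarrow\\
&&L&\to&L\oplus\ell_{p,q}&\to&L\oplus U&\to&L_{p,q}(0,\infty)
\end{array}
$$
*we have $X\hookrightarrow_cY$ if and only if a directed path leads from $X$ to $Y$. The same holds for $X\hookrightarrow Y$, with one exception: $Z\hookrightarrow\ell_q$ if and only if $q<p<2$.*

### Previous results

Carothers and Dilworth [CD] proved that $\ell_{p,q}\not\hookrightarrow_c L$. Kuryakov and Sukochev [KS] proved $\ell_{p,q}\not\hookrightarrow L$ except when $q<p=2$, using a subsequence splitting theorem. Sadovskaya and Sukochev [SS] settled that case by logarithmic estimates and interpolation between $L_{2,1}$ and $L_2$.

Building on these results, Huang and Sukochev [HS] obtained the diagram and the classification over general measure spaces. The diagram was extended to noncommutative spaces in [HSSZ], again using splitting and logarithmic estimates. Qi and Liu [QL] recently gave a proof of $\ell_{p,q}\not\hookrightarrow L$ for $p<2$ or $q\le1$, including the quasi-Banach range.

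The Theorem contains Theorems 4.3 and 5.1, Corollary 4.5, and Tables 1 and 2 of [HS]. In the terminology of that paper:

- the types $\ell_{p,q,0}(F)$ (summable masses) and $\ell_{p,q,\infty}$ (masses tending to infinity) are thin;
- the type $\ell_{p,q,1}$ is intermediate;
- the type $\ell_{p,q,0}(I)$ is thick.

### What is new

1. One statement, Proposition 2, yields three of the four main non-embeddings in a few lines each. It replaces the appeal to [KS, SS] and the separate reductions in [HS]. Its critical case $q<p=2$ follows by expanding a square and averaging over permutations.
2. The fourth non-embedding, $L\not\hookrightarrow U$, has one short proof for all $p\ne q$. The proof in [HS] has three cases. It uses copies of $\ell_r$ in $L$, reproducibility of the Haar basis, the central limit theorem and Ryff's theorem.
3. The isomorphisms no longer depend on the primariness of $L$ and $L_{p,q}(0,\infty)$.
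4. Thin weights give only two infinite-dimensional spaces. Huang and Sukochev asked whether each of their two thin types contains infinitely many isomorphism classes, and whether the weights $n^{-\beta}$, $\beta>1$, all give the same space. The answers, which we have not found in the literature, are no and yes. It also follows that their family $L\oplus\ell_{p,q,\infty}$ consists of $L$ alone.

## 2. Notation and standard facts

Let $d_f(\lambda)=\mu\{|f|>\lambda\}$. An unmarked norm of a function or scalar sequence is the Lorentz quasi-norm
$$\|f\|^q=\int_0^\infty f^*(t)^q\,d(t^{q/p})=\int_0^\infty d_f(\lambda)^{q/p}\,d(\lambda^q).\tag{1}$$
In particular $d_f(\lambda)\le(\|f\|/\lambda)^p$. We say that $h_k\to0$ *in measure* if $d_{h_k}(\lambda)\to0$ for every $\lambda>0$. The disjoint sum $\bigoplus y_k$ is the function $(\omega,k)\mapsto y_k(\omega)$. Its distribution function is $\sum d_{y_k}$.

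For a finite scalar sequence $a$ and functions $y=(y_k)$, put $S_a(y)=(\sum a_k^2y_k^2)^{1/2}$. We use two test vectors, $\mathbf 1_m=(1,\dots,1)$ and $\eta_m=(k^{-1/2})_{k\le m}$. For $m\ge2$,
$$\|\mathbf 1_m\|=m^{1/p},\qquad \|\eta_m\|_2\asymp(\log m)^{1/2},\qquad \|\eta_m\|\asymp\begin{cases}(\log m)^{1/q},&p=2,\\ 1,&p>2.\end{cases}\tag{2}$$

Besides Khintchine's inequality and Helly's selection theorem, Sections 3–5 use only the following general facts.

**(T1)** The quasi-norm (1) is equivalent to a lattice norm, and $\|\cdot\|_{s,1}$ is itself a norm for $s\ge 1$ [BS, Ch. 4].

**(T2)** *Marcinkiewicz interpolation* [H]. A sublinear operator of weak types $(r_0,r_0)$ and $(r_1,r_1)$, where $1\le r_0<p<r_1\le\infty$, is bounded on $L_{p,q}$. The bound depends only on the exponents and the weak-type constants. In particular, averaging over disjoint sets of finite positive measure is a uniformly bounded projection.

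**(T3)** For $r>\max(p,q)$, the space $L_{p,q}$ is $r$-concave [C], that is, $(\sum\|y_k\|^r)^{1/r}\lesssim\|(\sum|y_k|^r)^{1/r}\|$. Hence the Maurey–Khintchine inequality holds [LT2, 1.d.6]:
$$\operatorname{Ave}_\pm\Big\|\sum\pm a_ky_k\Big\|\asymp\|S_a(y)\|.$$

**(T4)** *The Brezis–Lieb lemma* [BL]. Let $0<s<\infty$ and $\varphi\in L_s$. If $(\psi_k)$ is bounded in $L_s$ and tends to $0$ a.e., then $\int|\varphi+\psi_k|^s=\int|\varphi|^s+\int|\psi_k|^s+o(1)$.

We record two well-known consequences:
$$\Big\|\Big(\sum|y_k|^r\Big)^{1/r}\Big\|\lesssim\Big\|\bigoplus y_k\Big\|\qquad\text{for fixed } r>p,\tag{3}$$
$$\Big\|\bigoplus a_kH\Big\|\le\|a\|\,\|H\|\qquad\text{if } q<p.\tag{4}$$

For (3), apply (T2) to $\bigoplus y_k\mapsto(\sum|y_k|^r)^{1/r}$, which is a contraction on $L_1$ and on $L_r$.

For (4), assume $a_1\ge\dots\ge a_m\ge a_{m+1}=0$ and write $|\bigoplus a_kH|^q=\sum_j(a_j^q-a_{j+1}^q)\bigoplus_{k\le j}|H|^q$. Since $\|y\|^q=\||y|^q\|_{p/q,1}$, the triangle inequality gives
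$$\Big\|\bigoplus a_kH\Big\|^q\le\sum_j(a_j^q-a_{j+1}^q)j^{q/p}\|H\|^q=\|a\|^q\|H\|^q.$$

## 3. The basic obstruction

The first lemma is an asymptotically exact form of [CD, Lemma 2.1].

**Lemma 1.** *Let $(h_k)$ be bounded in $L_{p,q}(\Omega)$ and tend to $0$ in measure. Then*
$$\|f+h_k\|^q=\|f\|^q+\|h_k\|^q+o(1)\qquad\text{for every } f\in L_{p,q}(\Omega).$$
*Consequently, after passing to a subsequence,*
$$\bigg|\,\Big\|\sum_{k\le m}\pm h_k\Big\|^q-\sum_{k\le m}\|h_k\|^q\bigg|\le1\qquad\text{for all } m \text{ and all signs}.\tag{5}$$

*Proof.* For $0<\theta<1$, the inequality $(y+z)^*(t)\le y^*((1-\theta)t)+z^*(\theta t)$ gives $\|y+z\|\le(1-\theta)^{-1/p}\|y\|+\theta^{-1/p}\|z\|$. So a norm-null perturbation of a bounded sequence changes its quasi-norms by $o(1)$.

Put $y_k=\max(|f|,|h_k|)$ and $z_k=\min(|f|,|h_k|)$. Since $d_{z_k}\le\min(d_f,d_{h_k})$, dominated convergence gives $\|z_k\|\to0$. Also $\big||f+h_k|-y_k\big|\le z_k$ and $d_{y_k}+d_{z_k}=d_f+d_{h_k}$. Hence
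$$\|f+h_k\|^q+o(1)=\|y_k\oplus z_k\|^q=\int_0^\infty(d_f+d_{h_k})^{q/p}\,d(\lambda^q).$$
Now apply (T4) with $s=q/p$. For (5), choose the $m$-th term so that the error is at most $2^{-m}$ whenever $f$ is a signed sum of the previously chosen terms. ∎

**Proposition 2.** *Let $(f_k)\subset L_{p,q}(\Omega)$ be equivalent to the unit vector basis of $\ell_{p,q}$, and let $\mu(E)<\infty$. Then $f_k1_{\Omega\setminus E}$ does not tend to $0$ in measure.*

*Proof.* Suppose that it does. The assumptions pass to subsequences, and (T3) gives
$$\|S_a(f)\|\asymp\|a\|.\tag{6}$$

**Case A: $p>2$, or $p=2<q$.** If $\int_E|f_k|\ge c>0$ along a subsequence, then for that subsequence Minkowski's inequality gives
$$c\|a\|_2\le\int_ES_a(f)\lesssim\|a\|.$$
By (2), this fails for $a=\eta_m$ with $m$ large. So $\int_E|f_k|\to0$, and $f_k\to0$ in measure. Now (5) gives $m^{q/p}\asymp m$, a contradiction.

**Case B: $p<2$, or $q<p=2$.** Let $a=\mathbf 1_m$ if $p<2$. If $p=2$, let $a$ be a permutation of $\eta_m$, to be chosen in Step 3. In both cases $\|a\|_2=o(\|a\|)$ as $m\to\infty$.

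*Step 1: splitting.* The functions $\varphi_k=(d_{f_k1_E})^{q/p}$ are nonincreasing and uniformly bounded. By Helly's theorem we may assume that they converge pointwise to some $\varphi$, which is $d(\lambda^q)$-integrable by Fatou's lemma. By bounded convergence, a further subsequence satisfies $\int_0^k|\varphi_k-\varphi|\,d(\lambda^q)\le2^{-k}$. Put
$$g_k=f_k1_{E\cap\{|f_k|\le k\}},\qquad h_k=f_k-g_k,\qquad G=\sup_kg_k^*.$$
Then $h_k\to0$ in measure. Moreover $\|G\|<\infty$, because
$$d_G^{\,q/p}=\sup_kd_{g_k}^{\,q/p}\le\varphi+\sum_k|\varphi_k-\varphi|1_{(0,k)}.$$

*Step 2: the $h_k$ are negligible.* Pass to a subsequence for which either $\sum\|h_k\|<\infty$, or $\inf\|h_k\|>0$ and (5) holds. In the first alternative, $\|S_a(h)\|=O(1)$. In the second, (T3) and $|h_k|\le|f_k|$ give, for large $m$,
$$m^{1/q}\asymp\|S_{\mathbf 1_m}(h)\|\le\|S_{\mathbf 1_m}(f)\|\asymp m^{1/p}.$$
This forces $q>p$, so $p<2$ and $a=\mathbf 1_m$. In either alternative, therefore, $\|S_a(h)\|=o(\|a\|)$.

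*Step 3: truncation.* For $M>0$, put $u_k=(|g_k|-M)_+$ and $G_M=(G-M)_+$. Then $d_{u_k}\le d_{G_M}$, and $\|G_M\|\to0$ as $M\to\infty$. From (6) and $|f_k|\le M1_E+u_k+|h_k|$ we get
$$\|a\|\lesssim M\|a\|_2+\|S_a(u)\|+\|S_a(h)\|.\tag{7}$$
Here and below, constants do not depend on $m$ or $M$. We claim that $a$ can be chosen so that
$$\|S_a(u)\|\lesssim\|G_M\|\,\|a\|+\|a\|_2.\tag{8}$$
Given this, divide (7) by $\|a\|$ and let $m\to\infty$. We obtain $1\lesssim\|G_M\|$ for every $M$, a contradiction.

If $p<2$, then (3) with $r=2$ gives $\|S_a(u)\|\lesssim\|\bigoplus_{k\le m}u_k\|\le m^{1/p}\|G_M\|$, which proves (8).

If $q<p=2$, expand $S_a(u)^4$ to get $S_a(u)\le A+B$, where
$$A^4=\sum_ka_k^4u_k^4,\qquad B^4=\sum_{k\ne l}a_k^2a_l^2u_k^2u_l^2.$$
By (3) with $r=4$ and (4), $\|A\|\lesssim\|a\|\,\|G_M\|$ for every permutation. Now let $a$ be a uniformly random permutation of $\eta_m$. For $k\ne l$ we have $\mathbb E\,a_k^2a_l^2\le\|a\|_2^4/(m(m-1))$. Using $4$-concavity, $u_k\le|f_k|$ and (6),
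$$(\mathbb E\|B\|^4)^{1/4}\lesssim\|(\mathbb EB^4)^{1/4}\|\lesssim m^{-1/2}\|a\|_2\,\|S_{\mathbf 1_m}(f)\|\lesssim\|a\|_2.$$
So some permutation satisfies (8). ∎

*Credits.* Splitting goes back to Kadec and Pełczyński [KP] and was applied to this problem in [KS]. The test vector $\eta_m$ comes from [SS]. The truncation appears in [HSSZ, QL], and our estimate for $p<2$ is the one in [QL, §3]. The separation into $A$ and $B$ is the familiar step in proofs of Rosenthal's inequality [R]. Averaging over permutations is modelled on [JMST, §1].

## 4. The four non-embeddings

We need two lemmas. Related statements appear in [CD] and [KS].

**Lemma 3.** *Let $Y$ be an infinite-dimensional normed space and $Q:Y\to\ell(w)$ a bounded operator. Then some sequence of unit vectors of $Y$ has images tending to $0$ in measure.*

*Proof.* Choose inductively unit vectors $x_k$ and disjoint, finitely supported $y_k$ with $\|Qx_k-y_k\|\to0$. To do so, take $x_k$ such that $Qx_k$ vanishes on the supports of $y_1,\dots,y_{k-1}$, and truncate $Qx_k$.

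By Helly's theorem and Fatou's lemma, we may assume that $d_{y_k}\to d$ pointwise, with $\int d^{q/p}\,d(\lambda^q)<\infty$. Since $d$ is nonincreasing, $\lambda^pd(\lambda)\to0$ as $\lambda\to\infty$. If $d\equiv0$, the sequence $(x_k)$ works.

Otherwise, fix $\varepsilon>0$ and $n$, and put $z_k=x_{k+1}+\dots+x_{k+n}$. Up to a norm-null error, $Qz_k$ equals $y_{k+1}+\dots+y_{k+n}$, whose distribution function tends to $nd$. By Fatou's lemma, $\|z_k\|\ge cn^{1/p}$ for large $k$, where $c>0$ does not depend on $n$. Hence
$$\limsup_k\,d_{Qz_k/\|z_k\|}(2\varepsilon)\le n\,d(c\varepsilon n^{1/p}).$$
The right side tends to $0$ as $n\to\infty$. So for every $\varepsilon>0$ there is a unit vector $x$ with $d_{Qx}(2\varepsilon)<\varepsilon$. ∎

For an interval $I$, let $R(I)$ be the linear span of the Rademacher functions of $I$.

**Lemma 4.** *Let $I_j$ be disjoint intervals of equal length, and let $x_j\in R(I_j)$ with $\|x_j\|=1$. Then $\|\sum a_jx_j\|\asymp\|a\|$, with constants depending only on $p$ and $q$.*

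*Proof.* By dilation, assume that the length is $1$. Khintchine's inequality gives $\|x_j\|_1\asymp\|x_j\|_{2p}\asymp1$. So $a\mapsto\sum a_jx_j$ is bounded from $\ell_r$ to $L_r$ for $r=1$ and $r=2p$, and (T2) gives the upper bound. Averaging $|\sum a_jx_j|$ over the intervals $I_j$ gives the lower bound. ∎

**Proposition 5.**

1. $\ell_{p,q}\not\hookrightarrow L$.
2. $U\not\hookrightarrow L\oplus\ell_{p,q}$.
3. $L_{p,q}(0,\infty)\not\hookrightarrow L\oplus U$.
4. $L\not\hookrightarrow U$.

*Proof.* In each case suppose that $T$ is an embedding. In parts 1–3, view the target as $L_{p,q}(\Omega)$, where $\Omega$ consists of $E=(0,1)$ and the atoms. Put $Qx=(Tx)1_{\Omega\setminus E}$. By Proposition 2, it suffices to find a sequence $(x_n)$ equivalent to the basis of $\ell_{p,q}$ with $Qx_n\to0$ in measure. Our choices follow [KS, HS].

*Part 1.* Here $Q=0$, so the unit vector basis works.

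*Part 2.* Let $(e_{n,k})_k$ be the indicators of the atoms of mass $1/n$. This sequence is weakly null, since signed sums of $m$ of its terms have norm $(m/n)^{1/p}=o(m)$. So the vectors $Qe_{n,k}\in c_0$ tend to $0$ coordinatewise as $k\to\infty$. They also satisfy $\|Qe_{n,k}\|_\infty\le Cn^{-1/p}$. Choosing $k_1<\dots<k_n$ successively and large enough, we get
$$\|Qx_n\|_\infty\le2Cn^{-1/p}\qquad\text{for } x_n=e_{n,k_1}+\dots+e_{n,k_n}.$$
The $x_n$ are indicators of disjoint sets of measure $1$, so they have the required properties.

*Part 3.* By Lemma 3, choose unit vectors $x_n\in R((n-1,n))$ with $d_{Qx_n}(1/n)<1/n$. Apply Lemma 4.

*Part 4.* Divide $(0,1)$ into $m$ equal intervals $I_j$. By Lemmas 3 and 1, we can successively choose unit vectors $x_j\in R(I_j)$ such that $\|\sum Tx_j\|^q$ and $\sum\|Tx_j\|^q$ differ by at most $1$. The first quantity is $\asymp m^{q/p}$ by Lemma 4, and the second is $\asymp m$. This is impossible for large $m$. ∎

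## 5. The isomorphisms

Splitting $\Omega$ into finitely many parts splits $L_{p,q}(\Omega)$ into a direct sum. By (1), proportional weights give isometric spaces and comparable weights give isomorphic spaces. We use three further observations.

**Averaging.** If $\Omega$ contains disjoint sets $A_n$ with $v_n\le\mu(A_n)\le2v_n$, then $\ell(v)\hookrightarrow_cL_{p,q}(\Omega)$ with uniform constants, by (T2).

**Absorption** (Pełczyński's method). Say that $X$ *absorbs* $Y$ if $X\oplus Y\approx X$. If a complemented subspace of $X$ absorbs $Y$, then so does $X$. Two spaces that absorb each other are isomorphic.

**Lacunarity.** Let $B_j$ be disjoint finite sets of atoms. Suppose that the measures of nonempty subsets of two different $B_j$ always differ by a factor of at least $2$. If $f_j$ is supported on $B_j$, then for finite sums
$$\Big\|\sum f_j\Big\|^q\asymp\sum\|f_j\|^q.\tag{9}$$
Indeed, for each $\lambda$ the nonzero numbers $d_{f_j}(\lambda)$ differ pairwise by a factor of at least $2$. So $(\sum_jd_{f_j})^{q/p}$ and $\sum_jd_{f_j}^{\,q/p}$ are both comparable to $\max_jd_{f_j}^{\,q/p}$, and we integrate.

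### Thin weights

Here $W$ is finite and $W(t)\to0$ as $t\to0$. Working outward from $t_0=1$, choose a strictly increasing sequence $(t_j)_{j\in\mathbb Z}$ of integer powers of $2$ with $2W(t_j)\le t_{j+1}$.

The sets $B_j=\{n:t_{j-1}<w_n\le t_j\}$ are finite. Every nonempty subset of $B_j$ has measure in $(t_{j-1},t_{j+1}/2]$. Applying (9) to even and odd $j$ separately gives
$$\ell(w)\approx\Big(\bigoplus_j\ell(w|_{B_j})\Big)_{\ell_q}.\tag{10}$$

Every countable $\ell_q$-sum $Y$ of finite-dimensional spaces $\ell(v)$ satisfies $Y\hookrightarrow_cZ$. To see this, rescale each $v$ so that $\min v\ge1$. By averaging, $\ell(v)\hookrightarrow_c\ell_{p,q}^n$ uniformly for all large $n$, and we use different $n$ for different summands.

The space $\ell_q(Y)$ is another such sum, and it absorbs $Y$. Hence $Z$ absorbs $Y$. In particular, **$Z$ absorbs itself and every thin $\ell(w)$.**

Suppose that $N(w)=\infty$. Each $B_j$ is finite and is a union of dyadic classes $\{n:2^i<w_n\le2^{i+1}\}$. So there are distinct indices $j_n$ such that $B_{j_n}$ contains $n$ atoms whose masses agree within a factor of $2$. By (10), $Z\hookrightarrow_c\ell(w)$. Thus the two spaces absorb each other, and $\ell(w)\approx Z$.

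Suppose that $N(w)<\infty$. Then the atoms split into at most $2N(w)$ families, in each of which the masses differ pairwise by a factor of at least $2$. If there are infinitely many atoms, (9) applied to singletons gives $\ell(w)\approx\ell_q$.

The weights $w_n=1/(n(n+1))$ and $w_n=n$ both give $Z$. By averaging, $Z\hookrightarrow_cL$ and $Z\hookrightarrow_c\ell_{p,q}$. Therefore **$L$ and $\ell_{p,q}$ absorb every thin $\ell(w)$.**

### Intermediate weights

Let $v^\infty$ denote the weight $v$ with each atom repeated infinitely often. Clearly $\ell(v^\infty)$ absorbs $\ell(v)$. If $\inf v>0$, rescaling and averaging give $\ell(v^\infty)\hookrightarrow_c\ell_{p,q}$, so $\ell_{p,q}$ absorbs $\ell(v)$.

Now let $W(s)<\infty=W(t)$. The infinitely many atoms with masses in $(s,t]$ span a copy of $\ell_{p,q}$. This copy absorbs both the thin part with masses at most $s$ and the part with masses greater than $t$. Hence $\ell(w)\approx\ell_{p,q}$.

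### Thick weights

Given any weight $v$, we can find disjoint finite sets $A_n$ of atoms of $w$ with $v_n\le\mu(A_n)\le2v_n$. At step $n$, collect unused atoms of mass at most $v_n$ until their total reaches $v_n$.

Applying this to $v^\infty$ and averaging, we see that $\ell(w)$ absorbs every $\ell(v)$. In particular $\ell(w)$ and $U$ absorb each other, so $\ell(w)\approx U$. (This uniqueness is due to [JMST, §8].) Since $U\hookrightarrow_cL_{p,q}(0,\infty)$, the latter space also absorbs every $\ell(v)$.

This proves (a). Part (b) follows from (a) and the absorption statements, because $L_{p,q}(\Omega)\approx L_{p,q}(0,\alpha)\oplus\ell(w)$.

### The diagram

We have shown that $Z\hookrightarrow_cL$ and $Z\hookrightarrow_c\ell_{p,q}$. Averaging on $(1,\infty)$ gives $L\oplus U\hookrightarrow_cL_{p,q}(0,\infty)$. All other arrows come from coordinate projections.

Suppose that no path leads from $X$ to $Y$. If $X$ is in the bottom row and $Y$ is in the top row, then $X\hookrightarrow Y$ would contradict part 4 of Proposition 5. Otherwise $X$ lies in a column strictly to the right of $Y$. If this is the third, fourth or fifth column, then $X\hookrightarrow Y$ would contradict part 1, 2 or 3, respectively. Only the pair $X=Z$, $Y=\ell_q$ remains.

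## 6. The exceptional pair

The negative statements below are in [HS], apart from non-embedding when $q<p=2$. The positive statement also follows from Schütt's theorem [S]. We give direct proofs.

**If the spaces $\ell^n_{p,q}$ embed uniformly in $\ell_q$, then $q<p<2$.** Taking an ultraproduct, we obtain a sequence $(f_k)$ in $L_q(0,1)$ equivalent to the basis of $\ell_{p,q}$.

For $q>2$, every seminormalized weakly null sequence in $L_q$ has a subsequence equivalent to the basis of $\ell_2$ or of $\ell_q$ [KP]. Both are excluded by (2), so $q\le2$.

Khintchine's inequality gives $\|a\|^q\asymp\int S_a(f)^q$. Hence $m^{q/p}\lesssim\sum_{k\le m}\|f_k\|_q^q\lesssim m$, so $q<p$. Averaging over permutations of $a\in\mathbb R^m$ and using Jensen's inequality gives
$$\|a\|\lesssim m^{-1/2}\|a\|_2\,\|S_{\mathbf 1_m}(f)\|_q\asymp m^{1/p-1/2}\|a\|_2.$$
If $p\ge2$, this fails for $a=\eta_m$ with $m$ large.

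**$Z\not\hookrightarrow_c\ell_q$.** Suppose otherwise. If $q>1$, duality shows that the spaces $\ell^n_{p',q'}$ embed uniformly in $\ell_{q'}$, where primes denote conjugate exponents. Then both $p<2$ and $p'<2$, which is impossible.

If $q=1$, we use two classical facts [LT1, 2.a.3 and 2.b.9]. Every infinite-dimensional complemented subspace of $\ell_1$ is isomorphic to $\ell_1$, and every normalized unconditional basis of $\ell_1$ is equivalent to the usual one. Applied to the natural basis of $Z$, they give $m^{1/p}\asymp m$, which is false.

**If $q<p<2$, then $Z\hookrightarrow\ell_q$.** It suffices to embed the spaces $\ell^n_{p,q}$ uniformly in finite-dimensional $L_q$-spaces. For $k,i\le n$, take independent random variables $\xi_{k,i}$ on a finite probability space, equal to each of $\pm1$ with probability $1/(2k)$ and to $0$ otherwise. Put
$$V_ka=\sum_ia_i\xi_{k,i},\qquad b_k=\|V_ka\|_q.$$

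For $r\in\{q,2\}$, averaging over signs gives $b_k\le\|V_ka\|_r\le k^{-1/r}\|a\|_r$. So the sublinear map $a\mapsto b$ has weak types $(q,q)$ and $(2,2)$, and $\|b\|\lesssim\|a\|$ by (T2).

Conversely, take the conditional expectation of $V_ka$ given the $k$ variables whose coefficients are largest in modulus. With probability $(1-1/k)^{k-1}\ge1/e$, exactly one of these variables is nonzero. Hence $b_k\ge a_k^*/e$.

The numbers $\omega_k=k^{q/p}-(k-1)^{q/p}$ decrease, and $\|a\|^q=\sum\omega_k(a_k^*)^q$. Therefore
$$e^{-q}\|a\|^q\le\sum_{k\le n}\omega_kb_k^q\le\|b\|^q\lesssim\|a\|^q.$$
So $a\mapsto(\omega_k^{1/q}V_ka)_{k\le n}$ is the required embedding. This completes the proof of the Theorem. ∎
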